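\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgc}{\mathfrak{g}_{\mathbb{C}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
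\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Isospectral Zermelo Navigation in the Quantum Brachistochrone:\\ A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time optimal implementation of quantum gates in the presence of a drift, when the control Hamiltonian is confined to the unit ball of an inner product on $\su(n)$.
For the trace inner product, Russell and Stepney, and Brody and Meier, found that the optimal control is a fixed operator seen from a rotating frame, and that the optimal trajectory is a product of two exponentials.
We determine all inner products and all drifts, of any strength and in any dimension, for which the optimal controls are unitary conjugates of a fixed operator.
The inner product must be of D'Atri--Ziller type and the drift must preserve it.
Every optimal trajectory is then an explicit product of three exponentials, and we find exactly when two suffice.
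In every other case, for almost every gate, no optimal control has even one constant eigenvalue.
No symmetry is assumed, and the classification holds on every compact simple Lie group.
As a consequence, every left invariant geodesic orbit metric on such a group is naturally reductive, which was previously known only in special cases.
We also give a version with forbidden control directions, and apply the results to spin systems.
\end{abstract}

\section{Problem and Motivation}

\subsection{Time Optimal Gates under a Quadratic Constraint}

Consider an $n$ level system whose time evolution operator obeys
\begin{align}
\label{schr}
\frac{d\hat U_t}{dt}=-i\big(\hat H_0+\hat H_c(t)\big)\hat U_t,\qquad \hat U_0=\hat I,\qquad h\big(i\hat H_c(t),i\hat H_c(t)\big)\le 1 .
\end{align}
The drift $\hat H_0$ is fixed, both Hamiltonians are traceless, and the inner product $h$ on $\su(n)$ records how costly each control direction is.
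The task is to reach a gate $\hat O\in SU(n)$ in the least time.
This is a quantum brachistochrone problem in the sense of Carlini \emph{et al} \cite{CHKO}, and a Zermelo navigation problem in which $\hat H_0$ is the wind.

Russell and Stepney \cite{RS} solved it when $h$ is a multiple of the Killing form and the drift is weaker than the control.
Brody and Meier \cite{BM} reached the same solution by another route.
Up to the sign convention for the constant operator $\hat D$, it is
\begin{align}
\label{old}
\hat U_t=e^{-it\hat H_0}e^{-it\hat D},\qquad \hat H_c(t)=e^{-it\hat H_0}\hat D\,e^{it\hat H_0}.
\end{align}
The control is \emph{isospectral}: its eigenvectors move and its eigenvalues do not.
For a general $h$, \cite{RS} obtains differential equations for the optimal Hamiltonian but does not solve them.

Further solutions of this kind are known.
A drift that preserves the constraint can be removed by passing to the interaction picture, as shown by Wakamura and Koike \cite{WK}; the geometric counterpart is a theorem of Robles \cite{Rob}.
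Products of two exponentials occur when the forbidden control directions form a subalgebra \cite{BCG,YdC}.
They also occur as geodesics of the naturally reductive metrics of D'Atri and Ziller \cite{DZ}, and Arvanitoyeorgos and Souris \cite{AS} give conditions that produce such `two-step' geodesics on homogeneous spaces.
Malikis and Cheianov \cite{MC} construct larger integrable families of brachistochrone equations.
These are all sufficient conditions. They do not tell us which other constraints might admit a solution like eqn.(\ref{old}).

The nearest work on necessary conditions concerns \emph{geodesic orbit} metrics, for which each geodesic is the orbit of a one parameter group of isometries.
This corresponds to having no drift, and to assuming in advance that the rotating frame is a symmetry of $h$.
Even under these hypotheses the classification on compact simple groups has been an open problem \cite{SouG2}.
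It has been carried out for metrics arising from flag manifolds \cite{CCW}, under regularity assumptions on the isotropy group \cite{SouReg}, and for the group $G_2$ \cite{SouG2}.
The recent classification of Chen, Chen, Yan and Zhu \cite{CCYZ} requires the acting group to be simple.
As they explain, this is a different problem, since here both left and right translations act.

\subsection{Central Results of the Paper}

We find the exact extent to which eqn.(\ref{old}) generalises.
Write $h(i\hat H,i\hat H)=\Tr(\hat H\,B^{-1}(\hat H))$, where $B$ is a positive linear map on traceless Hermitian matrices.

We show that the optimal controls are isospectral if and only if two conditions hold (theorems \ref{closed} and \ref{main}).
First, $B=b\,\Id+\Delta$, where the image of $\Delta$ is a proper subalgebra $\fk$ of symmetries of $h$.
Second, $\hat H_0$ is a symmetry of $h$.
For a drift of any strength, every optimal trajectory is then
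\begin{align}
\label{new}
\hat U_t=e^{-it\hat H_0}\,e^{-it\Delta(\hat D)}\,e^{-itb\hat D},\qquad \Tr\big(\hat D\,B(\hat D)\big)=1 .
\end{align}
Eqn.(\ref{old}) is the case $\Delta=0$.

We show that there is no intermediate case.
If either condition fails then, outside a set of gates of Haar measure zero, no optimal control has a constant eigenvalue.

We show that the optimal trajectories are products of \emph{two} exponentials if and only if, in addition, $\hat H_0$ commutes with $\fk$.

We prove the classification for every compact simple group, and deduce the classification of geodesic orbit metrics on these groups (corollary \ref{go}).
A version with forbidden directions is theorem \ref{forb}.

The derivation of eqn.(\ref{new}) combines known ingredients, namely the geodesics of \cite{DZ} and the interaction picture.
The new content is that the list is complete. This rests on an algebraic rigidity result, theorem \ref{rigid}.

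\section{Optimal Trajectories for Quadratic Constraints}

Throughout, $G$ is a compact connected matrix group with simple Lie algebra $\fg$, and $\la\cdot,\cdot\ra$ is an $\Ad$-invariant inner product on $\fg$.
Each $\ad_Z=[Z,\cdot]$ is then skew, and $\la X,[Y,Z]\ra$ is totally antisymmetric.
For $G=SU(n)$ we take $\la X,Y\ra=-\Tr(XY)$, $w=-i\hat H_0$ and $u=-i\hat H_c$.
Eqn.(\ref{schr}) becomes
\begin{align}
\label{sys}
\dot U_t=(w+u(t))U_t,\qquad U_0=I,\qquad \la Mu(t),u(t)\ra\le1,
\end{align}
where $u$ is measurable, $M$ is symmetric and positive definite, and $B=M^{-1}$.

\subsection{Killing Elements and Constraints of D'Atri--Ziller Type}

\begin{definition}
An element $Z\in\fg$ is \emph{Killing} if $\ad_Z$ commutes with $B$.
The Killing elements form a subalgebra $\fs_B$.
\end{definition}

The flow $U\mapsto e^{tZ}U$ acts on right translated velocities by $\Ad_{e^{tZ}}$.
So $Z$ is Killing exactly when $ZU$ is a Killing field of the right invariant extension of $h$.

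\begin{definition}
A symmetric operator $B$ on $\fg$ is of \emph{D'Atri--Ziller type} if $B=b\,\Id+\Delta$ for some $b\in\mathbb R$, where $\fk:=\im\Delta$ is a proper subalgebra of $\fg$, possibly zero, contained in $\fs_B$.
\end{definition}

In terms of $h$, this says the following.
The space $\fk^\perp$, the centre of $\fk$ and the simple ideals of $\fk$ are mutually $h$-orthogonal.
On the centre $h$ is arbitrary, and on each of the other pieces it is some multiple of $\la\cdot,\cdot\ra$.
The number $b$ is unique. Indeed, two different values would give $\fs_B=\fg$, so $B$ would be scalar, and for scalar $B$ only $\Delta=0$ has a proper image.

\begin{definition}
A curve in $\fg$ is \emph{isospectral} if it stays in one adjoint orbit.
A polynomial vector field $F:\fg\to\fg$ is \emph{isospectral} if $\la\nabla\phi(X),F(X)\ra=0$ for all $X$ and all $\Ad$-invariant polynomials $\phi$.
\end{definition}

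For $\su(n)$, both notions say that eigenvalues are conserved.

\subsection{Extremals}

Every gate can be reached, however strong the drift.
The curve $e^{tw}e^{tX}$ has control $\Ad_{e^{tw}}X$, so it is admissible for all $X$ in a fixed small ball, and at a large enough time these curves cover $G$.
Optimal controls therefore exist by Filippov's theorem.

By the maximum principle, an optimal control maximises $\la P(t),u\ra$ over the allowed set, for a nonzero costate $P(t)$ transported by $\Ad_{U_t}$; see \cite{AgS} for both results.
After changing $u$ on a null set of times, this gives
\begin{align}
\label{pmp}
\dot P=[w+u,P],\qquad u=\frac{BP}{\sqrt{\la BP,P\ra}} .
\end{align}
We call the solutions \emph{extremals}.
Their controls lie on the ellipsoid $\Sigma=\{u:\la Mu,u\ra=1\}$, so the equality constraint of \cite{RS} has the same optimal controls as ours.
An extremal is determined by $u(0)\in\Sigma$, up to the scale of $P$.
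Differentiating eqn.(\ref{pmp}) gives
\begin{align}
\label{udot}
\dot u=B[u,Mu]+B[w,Mu]-\rho(u)\,u,\qquad \rho(u):=\la u,[w,Mu]\ra=\tfrac12\la u,[\ad_w,M]u\ra .
\end{align}

\begin{lemma}
\label{null}
If $N\subset\Sigma$ has measure zero, then the gates reached by extremals with $u(0)\in N$ have Haar measure zero.
\end{lemma}

\begin{proof}
The map $(T,u(0))\mapsto U_T$ from $(0,\infty)\times\Sigma$ to $G$ is smooth, and the two manifolds have the same dimension.
It therefore takes null sets to null sets.
\end{proof}

\subsection{Closed Form Trajectories and Optimal Times}

\begin{theorem}
\label{closed}
Let $B=b\,\Id+\Delta$ be of D'Atri--Ziller type, let $w$ be Killing, and let $O\ne I$.
The optimal time $T_{\rm opt}$ is the least $T>0$ for which some $P\in\fg$ satisfies
\begin{align}
\label{endpoint}
e^{Tw}e^{T\Delta P}e^{TbP}=O,\qquad \la BP,P\ra=1 .
\end{align}
The optimal trajectories and controls are exactly
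\begin{align}
\label{traj}
U_t=e^{tw}e^{t\Delta P}e^{tbP},\qquad u(t)=\Ad_{e^{tw}e^{t\Delta P}}(BP),
\end{align}
where $P$ solves eqn.(\ref{endpoint}) at $T=T_{\rm opt}$.
\end{theorem}

\begin{proof}
Put $V_t=e^{-tw}U_t$, so that $\dot V_t=(\Ad_{e^{-tw}}u)V_t$.
Since $w$ is Killing, $\Ad_{e^{-tw}}$ preserves $h$.
Hence $O$ can be reached at time $T$ exactly when $d(I,e^{-Tw}O)\le T$, where $d$ is the distance of the right invariant metric $h$.
The left hand side is continuous and bounded in $T$, and positive at $T=0$.
So there is a least such $T$, and equality holds there.
For an optimal trajectory, $V_t$ is therefore a minimising geodesic of unit speed.

Such a geodesic satisfies $\dot V_t=(BP_t)V_t$ and $\dot P_t=[BP_t,P_t]$, with $P_0=P$ and $\la BP,P\ra=1$.
Consider $P_t=\Ad_{e^{t\Delta P}}P$.
As $\Delta P$ is Killing,
\[
BP_t=\Ad_{e^{t\Delta P}}(BP)=\Delta P+bP_t .
\]
Thus $[BP_t,P_t]=[\Delta P,P_t]=\dot P_t$, and $V_t=e^{t\Delta P}e^{tbP}$ has $\dot V_tV_t^{-1}=BP_t$.
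By uniqueness of solutions, every optimal trajectory has the form (\ref{traj}).
Conversely, every curve of that form with $\la BP,P\ra=1$ is admissible, which gives the remaining claims.
\end{proof}

To use eqn.(\ref{endpoint}), put $A=T\Delta P\in\fk$ and $\Lambda=TbP$.
Then $\Lambda\in\fg$ is a logarithm of $e^{-A}e^{-Tw}O$, and
\begin{align}
bA=\Delta\Lambda,\qquad \la B\Lambda,\Lambda\ra=b^2T^2 .
\end{align}
On each branch of the logarithm these are $\dim\fk+1$ equations for $A$ and $T$.
For $\fk=0$ they reduce to the scalar equation for the optimal time in \cite{RS}.

\subsection{An Algebraic Rigidity Theorem}
\label{secrigid}

Without drift, eqn.(\ref{udot}) is $\dot u=B[u,Mu]$.
The heart of the paper is the following.

\begin{theorem}
\label{rigid}
Let $B$ be symmetric and positive definite, and $M=B^{-1}$.
If the vector field $X\mapsto B[X,MX]$ is isospectral, then $B$ is of D'Atri--Ziller type.
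\end{theorem}

We assume this hypothesis throughout \S\ref{secrigid}.
The proof writes the vector field in Lax form using a linear operator $L$.
If $L$ is symmetric, the theorem follows from a lemma on stabilisers.
The main work is to prove that $L$ is symmetric, and we do this on the smallest nonzero nilpotent orbit of the complexified algebra.

\subsubsection{A Lax Operator for the Control}

We use the following theorem of Dixmier \cite[thm.2.1]{Dix}; see also \cite{Pan}.
On a complex semisimple Lie algebra, a polynomial vector field that annihilates all invariant polynomials has the form $X\mapsto[\Psi(X),X]$ with $\Psi$ polynomial.
If the field is real and homogeneous of degree $k$, then by taking real and homogeneous parts we may choose $\Psi$ real and homogeneous of degree $k-1$.

For a linear operator $N$ write $E_N(X)=[NX,X]$.
Dixmier's theorem provides a real linear operator $L$ with
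\begin{align}
\label{lax}
E_L(X)=B\,E_M(X)\qquad\forall X\in\fg .
\end{align}

Let $b_i$ be the distinct eigenvalues of $B$, and $\fm_i$ the eigenspaces.

\begin{lemma}
\label{three}
If $i,j,k$ are distinct, then $\la\fm_i,[\fm_j,\fm_k]\ra=0$.
\end{lemma}

\begin{proof}
The invariant $\phi(X)=\la X,X\ra$ gives $\la BX,[X,MX]\ra=0$.
For $X=X_i+X_j+X_k$, with one term in each of the three eigenspaces, this reads
\[
\det\begin{pmatrix}b_i&b_j&b_k\\1&1&1\\b_i^{-1}&b_j^{-1}&b_k^{-1}\end{pmatrix}\la X_i,[X_j,X_k]\ra=0 .
\]
Up to sign, the determinant is a Vandermonde determinant divided by $b_ib_jb_k$, so it is nonzero.
\end{proof}

\subsubsection{A Lemma on Stabilisers}

\begin{lemma}
\label{stab}
Let $\fg$ be represented by skew operators on a real inner product space.
Suppose that vectors $x,y$ in this space satisfy
\[
Z\cdot y=(BZ)\cdot x\qquad\forall Z\in\fg ,
\]
and let $\fs=\{Z:Z\cdot x=0\}$.
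Then $\fs^\perp$ lies in a single eigenspace of $B$.
\end{lemma}

\begin{proof}
Define a symmetric operator $\Gamma$ on $\fg$ by $\la\Gamma Z,Z'\ra=\la Z\cdot x,Z'\cdot x\ra$. Its kernel is $\fs$.
We have $\la\Gamma BZ,Z'\ra=\la Z\cdot y,Z'\cdot x\ra=-\la y,Z\cdot Z'\cdot x\ra$, and so
\[
\la\Gamma BZ,Z'\ra-\la\Gamma BZ',Z\ra=\la[Z,Z']\cdot y,x\ra=\la(B[Z,Z'])\cdot x,x\ra=0 .
\]
Hence $\Gamma B$ is symmetric, $B$ commutes with $\Gamma$, and $B$ preserves $\fs$.
Therefore $\fs^\perp=\bigoplus_i\fp_i$, where $\fp_i=\fs^\perp\cap\fm_i$.

The stabiliser of $y-b_ix$ is $\{Z:(B-b_i)Z\in\fs\}=\fs\oplus\fp_i$, so this space is a subalgebra.
In particular $[\fs,\fp_i]\subset\fp_i$.
For $i\ne j$, antisymmetry now shows that $[\fp_i,\fp_j]$ is orthogonal to $\fs$, to $\fp_i$ and to $\fp_j$.
By lemma \ref{three} it is orthogonal to every other $\fp_k$ as well.
Thus $[\fp_i,\fp_j]=0$.

The subalgebra generated by $\fp_i$ is normalised by $\fs$ and by $\fp_i$, and it commutes with every other $\fp_j$.
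So it is an ideal.
If $\fp_i\neq0$, this ideal is $\fg$, and every other $\fp_j$ is central and hence zero.
\end{proof}

\subsubsection{The Minimal Nilpotent Orbit}

Extend $\la\cdot,\cdot\ra$ bilinearly, and all operators linearly, to the complexification $\fgc$.
Polynomial identities such as eqn.(\ref{lax}) remain true.
Let $\theta$ be the highest root, let $\cC\subset\fgc$ be the complex adjoint orbit of a root vector $e_\theta$, and let $\cY=\cC/\mathbb C^*$.
For $\su(n)$, $\cC$ is the set of traceless matrices of rank one.
We need the following standard facts; see \cite{CM} for nilpotent orbits and \cite[\S23.3]{FH} for flag varieties.

\begin{itemize}
\item[(C1)] $\cC$ is a smooth irreducible cone that spans $\fgc$. Its tangent space at $f$ is $[\fgc,f]$, which contains $f$.
There is a constant $c\ne0$ such that
\begin{align}
\label{extremal}
[f,[f,a]]=c\la f,a\ra f\qquad\forall f\in\cC,\ a\in\fgc .
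\end{align}
(For $f=e_\theta$ this follows from the root decomposition, and it extends by equivariance. For $\su(n)$, $c=2$.)

\item[(C2)] $\cY$ is a generalised flag variety, so it is smooth and projective.
Its divisor class group is freely generated by the fundamental weights that occur in $\theta$.
A nonzero effective divisor has a nonzero class with nonnegative coefficients.
The hyperplane class is $\theta$, and by the Borel--Weil theorem every section of the hyperplane bundle is a linear form $f\mapsto\la x,f\ra$.

\item[(C3)] $\theta$ is a fundamental weight, with two exceptions.
For $\su(n)$ with $n\ge3$, $\theta=\omega_1+\omega_{n-1}$ and $\cY$ is the incidence variety in $\mathbb P^{n-1}\times(\mathbb P^{n-1})^*$.
For $\mathfrak{sp}(r)$ with $r\geq1$, which includes $\su(2)$ and $\mathfrak{so}(5)$, $\theta=2\omega_1$ and $\cY$ is $\mathbb P^{2r-1}$ embedded by $v\mapsto v^2$.
\end{itemize}

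For any operator $N$ we have $\la Nf,[a,f]\ra=-\la a,E_N(f)\ra$.
Consequently
\begin{align}
\label{dual}
E_N(f)=0\quad\Longleftrightarrow\quad\la Nf,V\ra=0\ \ \forall V\in T_f\cC .
\end{align}

\begin{lemma}
\label{sym}
If $E_N$ vanishes on $\cC$, then $N$ is symmetric.
\end{lemma}

\begin{proof}
By eqn.(\ref{dual}), $\la Nf,V\ra=0$ for $V\in T_f\cC$. In particular $\la Nf,f\ra=0$ on $\cC$.
Differentiating the latter identity gives $\la NV,f\ra=0$ too.
So the alternating form $\nu(X,Y)=\la NX,Y\ra-\la NY,X\ra$ satisfies $\nu(f,V)=0$ for all $V\in T_f\cC$.

Take $e,f\in\cC$ and the curve $f_s=\exp(s\ad_e)f$ in $\cC$.
The coefficient of $s$ in $\nu(f_s,df_s/ds)=0$ is
\[
0=\nu(f,[e,[e,f]])=c\la e,f\ra\,\nu(f,e).
\]
The factor $\la e,f\ra$ is not identically zero on the irreducible variety $\cC\times\cC$, so $\nu$ vanishes there.
As $\cC$ spans $\fgc$, we get $\nu=0$.
\end{proof}

\begin{lemma}
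\label{square}
Let $m$ be the complex extension of a real quadratic form on $\fg$, and suppose $m$ is not identically zero on $\cC$.
Then either the divisor of $m$ on $\cY$ has no multiple component, or $m=\gamma^2$ on $\cC$ for a linear form $\gamma$ whose divisor has no multiple component.
\end{lemma}

\begin{proof}
Let $D$ be the sum of the multiple components of $\operatorname{div}m$, each taken once, and suppose $D\ne0$.
The divisor $\operatorname{div}m-2D$ is effective and has class $2(\theta-[D])$.
So each coefficient of $[D]$ lies between zero and the corresponding coefficient of $\theta$.
We claim that $[D]=\theta$. This is clear if $\theta$ is fundamental.

In the two other cases we use the complex conjugation $\tau$ of $\fgc$ that fixes $\fg$.
It preserves $\cC$, and $m(\tau f)=\overline{m(f)}$, so it preserves $D$.
For $\su(n)$ with $n\ge3$, the map $\tau(f)=-f^\dagger$ exchanges the two projective factors.
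The two coefficients of $[D]$ are therefore equal, and $[D]=\theta$.
For $\mathfrak{sp}(r)$, $\tau$ acts on $\mathbb P^{2r-1}$ through the quaternionic structure of $\mathbb C^{2r}$.
A complex subspace preserved by this structure has even dimension, so $D$ is not a hyperplane. Again $[D]=\theta$.

It follows that $\operatorname{div}m=2D$.
By (C2), $D$ is the divisor of a linear form $\gamma$, and $m=\gamma^2$ after rescaling $\gamma$.
\end{proof}

\subsubsection{Symmetry of the Lax Operator}

\begin{proposition}
\label{Lsym}
The operator $L$ in eqn.(\ref{lax}) is symmetric.
\end{proposition}

\begin{proof}
On $\cC$ define two functions and a holomorphic one form by
\[
\ell(f)=\la Lf,f\ra,\qquad m(f)=\la Mf,f\ra,\qquad \xi_f(V)=\la LV,f\ra .
\]
For $V\in T_f\cC$ we then have
\begin{align}
\label{forms}
\la Mf,V\ra=\tfrac12\,dm(V),\qquad \la Lf,V\ra=(d\ell-\xi)(V).
\end{align}

\emph{A differential identity.} We first prove that
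\begin{align}
\label{key}
\ell\,dm=2m\,\xi\qquad\text{on }\cC .
\end{align}
By eqn.(\ref{lax}) and the symmetry of $B$, we have $\la E_L(X),E_M(Y)\ra=\la E_M(X),E_L(Y)\ra$.
Put $X=f$, and differentiate in $Y$ at $Y=f$ in a direction $V\in T_f\cC$:
\begin{align}
\label{diffd}
\la[Lf,f],[MV,f]\ra-\la[Mf,f],[LV,f]\ra=\la[Mf,f],[Lf,V]\ra-\la[Lf,f],[Mf,V]\ra .
\end{align}
By invariance and the Jacobi identity, the right hand side equals $\la[Mf,Lf],[f,V]\ra$.
By eqn.(\ref{extremal}), $[f,V]$ is a multiple of $f$. Using $BM=\Id$,
\[
\la[Mf,Lf],f\ra=\la Mf,E_L(f)\ra=\la f,E_M(f)\ra=0 .
\]
So the right hand side of eqn.(\ref{diffd}) vanishes.
Eqn.(\ref{extremal}) also gives $\la[a,f],[a',f]\ra=-c\la a,f\ra\la a',f\ra$.
The left hand side is therefore $-c\,(\ell\la MV,f\ra-m\la LV,f\ra)$, and eqn.(\ref{key}) follows.

We now show that there is a constant $\lambda$ with
\begin{align}
\label{prop}
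E_L=\lambda E_M\qquad\text{on }\cC .
\end{align}
This suffices, because lemma \ref{sym} then shows that $L-\lambda M$, and hence $L$, is symmetric.

\emph{Case 1: $m$ vanishes identically on $\cC$.}
Then $E_M=0$ on $\cC$ by eqns.(\ref{dual}) and (\ref{forms}), and so $E_L=BE_M=0$ there.

In the remaining cases, $\ell$ vanishes on the zero set of $m$.
Indeed, near a general point of any component of that set we have $m=z^k$, for some $k\geq1$ and some local holomorphic coordinate $z$.
Eqn.(\ref{key}) becomes $k\ell\,dz=2z\,\xi$, so $\ell=0$ where $z=0$.

\emph{Case 2: the divisor of $m$ has no multiple component.}
Then $\ell/m$ is a regular function on the projective variety $\cY$, so it is a constant $\lambda$.
Eqn.(\ref{key}) gives $\xi=\frac\lambda2dm$, and hence $d\ell-\xi=\frac\lambda2dm$.
Eqns.(\ref{forms}) and (\ref{dual}), with $N=L-\lambda M$, give eqn.(\ref{prop}).

\emph{Case 3: the divisor of $m$ has a multiple component.}
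By lemma \ref{square}, $m=\gamma^2$ with $\gamma(f)=\la x,f\ra$ for some $x\in\fgc$, and $\gamma$ vanishes only to first order.
So $\ell/\gamma$ is a section of the hyperplane bundle, and $\ell=\gamma\gamma'$ with $\gamma'(f)=\la y,f\ra$ for some $y\in\fgc$.
Eqn.(\ref{key}) gives $\xi=\gamma'd\gamma$.
Eqn.(\ref{forms}) now reads
\[
\la Mf,V\ra=\gamma(f)\la x,V\ra,\qquad \la Lf,V\ra=\gamma(f)\la y,V\ra .
\]
Taking $V=[a,f]$ with $a$ arbitrary, we obtain
\[
E_M(f)=\gamma(f)[x,f],\qquad E_L(f)=\gamma(f)[y,f].
\]
By eqn.(\ref{lax}), $[y,f]=B[x,f]$ on a dense subset of $\cC$, and so $\ad_y=B\ad_x$.
Transposing gives $\ad_y=\ad_xB$, that is, $[Z,y]=[BZ,x]$ for all $Z\in\fg$.

Apply lemma \ref{stab} to the real representation $\fgc=\fg\oplus i\fg$.
It shows that $B$ acts as a scalar $\lambda$ on $\fs^\perp$, where $\fs=\{Z\in\fg:[Z,x]=0\}$.
Each $[x,f]$ is orthogonal to $\fs$, so it lies in the complexification of $\fs^\perp$.
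Hence $E_L(f)=BE_M(f)=\lambda E_M(f)$, which is eqn.(\ref{prop}).
\end{proof}

\begin{proof}[Proof of theorem \ref{rigid}]
For symmetric $N$ we have $\la Z,E_N(X)\ra=\frac12\la X,[\ad_Z,N]X\ra$, and $[\ad_Z,N]$ is symmetric.
By proposition \ref{Lsym}, pairing eqn.(\ref{lax}) with $Z$ therefore gives
\[
[\ad_Z,L]=[\ad_{BZ},M]\qquad\forall Z\in\fg .
\]
Apply lemma \ref{stab} to the representation of $\fg$ on symmetric operators, with $x=M$ and $y=L$.
The stabiliser of $M$ is $\fs_B$.
If $\fs_B=\fg$, then the eigenspaces of $B$ are ideals and $B$ is scalar.
Otherwise $B$ acts as a scalar $b$ on $\fs_B^\perp\neq0$.
The symmetric operator $\Delta=B-b\,\Id$ vanishes on $\fs_B^\perp$, so its image $\fk$ lies in the proper subalgebra $\fs_B$.
Finally $[K,\Delta X]=\Delta[K,X]$ for $K\in\fk$, so $\fk$ is a subalgebra.
\end{proof}

\subsection{The Classification with Drift}

\begin{theorem}
\label{main}
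Let $h$ be any inner product on $\fg$, and let $w$ be any drift.
\begin{enumerate}
\item[(a)] If $B$ is of D'Atri--Ziller type and $w$ is Killing, then every optimal control is isospectral and is given by eqn.(\ref{traj}).
Otherwise, the gates that have an isospectral optimal control form a set of Haar measure zero.
In the latter case, for $G=SU(n)$, so do the gates that have an optimal control with at least one constant eigenvalue.

\item[(b)] If $B$ is of D'Atri--Ziller type and $[w,\fk]=0$, then every optimal trajectory has the form
\begin{align}
\label{two}
U_t=e^{t(w+\Delta P)}e^{tbP}.
\end{align}
Otherwise, the gates that have an optimal control for which $w+u(t)$ is isospectral form a set of Haar measure zero.
This set contains every gate that has an optimal trajectory of the form $e^{tA}e^{tC}$ with $A,C\in\fg$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim in (a) is theorem \ref{closed}.
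If $[w,\fk]=0$, then $\ad_w\Delta=0$, and by transposition $\Delta\ad_w=0$.
So $w$ is Killing and commutes with $\Delta P$, which gives eqn.(\ref{two}).
The last claim in (b) holds because $U_t=e^{tA}e^{tC}$ has $\dot U_tU_t^{-1}=\Ad_{e^{tA}}(A+C)$.

For the converses, put $Y=u+\epsilon w$, with $\epsilon=0$ in (a) and $\epsilon=1$ in (b).
Suppose that the gates having an optimal control with $Y(t)$ isospectral do not form a null set.
With $\dot u$ given by eqn.(\ref{udot}), lemma \ref{null} shows that
\begin{align}
\label{stat}
\la\nabla\phi(u+\epsilon w),\dot u\ra=0\qquad\text{for all invariant polynomials }\phi
\end{align}
on a subset of $\Sigma$ of positive measure.
The left hand side is analytic and $\Sigma$ is connected, so eqn.(\ref{stat}) holds on all of $\Sigma$.
If $B$ is scalar there is nothing to prove, so we assume it is not.

\emph{Step 1: the drift is Killing.}
Take $\phi(Y)=\la Y,Y\ra$.
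Since $\Sigma=-\Sigma$, the parts of eqn.(\ref{stat}) that are even and odd in $u$ vanish separately on $\Sigma$:
\begin{align}
\label{even}
\la Bu,[w,Mu]\ra+\epsilon\la Bw,[u,Mu]\ra&=\rho(u)\la u,u\ra,\\
\label{odd}
\la Bu,[u,Mu]\ra+\epsilon\la Bw,[w,Mu]\ra&=\epsilon\rho(u)\la w,u\ra .
\end{align}
Multiplying the left hand side of eqn.(\ref{even}) by $\la Mu,u\ra$ makes that equation homogeneous, so it becomes a polynomial identity.
Thus $\la Mu,u\ra$ divides $\rho(u)\la u,u\ra$.
The polynomial $\la Mu,u\ra$ is irreducible and is not proportional to $\la u,u\ra$, so $\rho$ is a constant multiple of it.
As $\rho$ vanishes on the eigenvectors of $M$, we get $\rho=0$.
By eqn.(\ref{udot}), this says that $w$ is Killing.

It follows that $[w,Bw]=B[w,w]=0$, so eqn.(\ref{odd}) gives
\begin{align}
\label{cubic}
\la BX,[X,MX]\ra=0\qquad\forall X\in\fg .
\end{align}

\emph{Step 2: the case $\epsilon=0$.}
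Now $\dot u=B[u,Mu]+[w,u]$, and the second term is an isospectral field.
By eqn.(\ref{stat}) and homogeneity, so is the first.
Theorem \ref{rigid} shows that $B$ is of D'Atri--Ziller type.

\emph{Step 3: the case $\epsilon=1$.}
Put
\[
F(Y)=B[Y,M(Y-w)],\qquad q(Y)=\la M(Y-w),Y-w\ra-1 .
\]
Eqn.(\ref{stat}) says that $\la\nabla\phi(Y),F(Y)\ra=0$ where $q(Y)=0$.
We extend this to all $Y$.
Recall that, for $Y$ in a Cartan subalgebra $\ft$, the gradients $\nabla\phi(Y)$ lie in $\ft$, and that they span $\ft$ if $Y$ is regular.

Let $\ft$ be a Cartan subalgebra that meets $\{q<0\}$, and let $Z\in\ft$.
The polynomial $Y\mapsto\la Z,F(Y)\ra$ on $\ft$ has degree at most two, and it vanishes at the regular points of the ellipsoid $\ft\cap\{q=0\}$.
It therefore vanishes on the whole ellipsoid.
(If $\dim\ft\geq2$ the regular points are dense in it. If $\dim\ft=1$ the only singular point of $\ft$ is $0$, and $F(0)=0$.)
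Hence
\[
\la Z,F(Y)\ra=\mu(Z)\,q(Y)\qquad\forall Y,Z\in\ft
\]
for a linear form $\mu$ on $\ft$.
Put $Z=Y$ and compare cubic terms.
Eqn.(\ref{cubic}) gives $\mu(Y)\la MY,Y\ra=0$, so $\mu=0$.

Every point of $\fg$ lies in a Cartan subalgebra.
So $\la\nabla\phi,F\ra$ vanishes on the open set $\{q<0\}$, and hence identically.
As the invariants are spanned by homogeneous polynomials, both homogeneous parts of $F$ are isospectral.
Theorem \ref{rigid}, applied to the quadratic part, shows that $B=b\,\Id+\Delta$ is of D'Atri--Ziller type.

The linear part of $F$ is $B\ad_z$, where $z=Mw$.
By Dixmier's theorem it equals $\ad_{z'}$ for some $z'\in\fg$.
So $\Delta\ad_z=\ad_y$ with $y=z'-bz$, and therefore $[y,\fg]\subset\fk$.
The space $[y,\fg]$ is the orthogonal complement of the centraliser of $y$, and is normalised by that centraliser.
The subalgebra it generates is thus an ideal, contained in the proper subalgebra $\fk$.
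Hence $y=0$ and $\Delta\ad_z=0$.
Transposing gives $\ad_z\Delta=0$, that is, $[z,\fk]=0$.
Finally $[K,w]=[K,Bz]=B[K,z]=0$ for all $K\in\fk$.

\emph{Step 4: a single eigenvalue.}
Let $G=SU(n)$, and suppose that the gates having an optimal control with a constant eigenvalue do not form a null set.
For $n=2$ one eigenvalue determines the other, so let $n\ge3$.
Let $\tilde\Sigma$ be the set of pairs $(u,[v])\in\Sigma\times\mathbb P^{n-1}$ such that $v$ is an eigenvector of $u$.
It is an analytic bundle of ellipsoids of positive dimension over $\mathbb P^{n-1}$, so it is connected.
Over the matrices with simple spectrum, which have full measure in $\Sigma$, the projection $\tilde\Sigma\to\Sigma$ is a finite covering.
There the rate of change of the eigenvalue belonging to $v$ is $v^\dagger\dot u\,v/v^\dagger v$.
This expression is analytic on $\tilde\Sigma$, and by lemma \ref{null} it vanishes on a set of positive measure.
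So it vanishes identically.
Eqn.(\ref{stat}) with $\epsilon=0$ then holds on a dense subset of $\Sigma$, hence on $\Sigma$, and steps 1 and 2 apply.
\end{proof}

\subsection{Homogeneous Geodesics and Geodesic Orbit Metrics}

Inversion exchanges left and right invariant metrics, so the following applies to either.

\begin{corollary}
\label{go}
For a right invariant Riemannian metric on a compact connected simple Lie group, the following are equivalent:
\begin{enumerate}
\item[(i)] the metric is naturally reductive;
\item[(ii)] every geodesic is the orbit of a one parameter group of isometries;
\item[(iii)] every geodesic through the identity has the form $e^{tA}e^{tC}$;
\item[(iv)] the velocity $\dot U_tU_t^{-1}$ of every geodesic is isospectral;
\item[(v)] $B$ is of D'Atri--Ziller type.
\end{enumerate}
\end{corollary}

\begin{proof}
That (i) implies (ii) is standard.
Ochiai and Takahashi \cite{OT} proved that the identity component of the isometry group consists of maps $U\mapsto g_1Ug_2$ with $g_1,g_2\in G$. So (ii) implies (iii).
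That (iii) implies (iv) was noted in the proof of theorem \ref{main}.
That (iv) implies (v) is theorem \ref{rigid}.

D'Atri and Ziller \cite{DZ} proved that a metric is naturally reductive if, for some closed connected subgroup $K$, the operator $B$ commutes with $\Ad_K$ and is scalar on the orthogonal complement of the Lie algebra of $K$.
Under (v) this holds with $K$ the identity component of the stabiliser of $B$, whose Lie algebra is $\fs_B\supset\fk$.
So (v) implies (i).
\end{proof}

The implication from (ii) to (i) removes the restrictions on the group and on the isotropy in \cite{CCW,SouReg,SouG2}.
The implication from (iii) to (v) classifies the metrics on $G$ all of whose geodesics are two-step homogeneous with respect to $G$, in the sense of \cite{AS}.

\subsection{Scope of Our Approach}

Theorem \ref{main} decides when a solution of the type (\ref{old}) exists. It does not decide integrability in the sense of Liouville.
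The asymmetric top on $SU(2)$, for instance, is outside our list but can be integrated with elliptic functions.

The exceptional null sets need not be empty, and they may contain gates of practical interest.
Also, as in \cite{RS}, finding $T_{\rm opt}$ for a given gate still requires the least solution of a transcendental equation, here eqn.(\ref{endpoint}).

\section{Example Calculations}

\subsection{A Single Spin with Anisotropic Control Fields}

Let $B(\sigma_j)=b_j\sigma_j$ for $j=x,y,z$.
The nonzero proper subalgebras of $\su(2)$ are lines, so $B$ is of D'Atri--Ziller type exactly when two of the $b_j$ agree.
If all three agree, every drift is Killing and we recover \cite{RS}.
If $b_x=b_y=b\ne b_z$, the Killing drifts are $\hat H_0=\omega\sigma_z$, and eqn.(\ref{new}) becomes the familiar motion of a symmetric top:
\begin{align}
\hat U_t=e^{-it(\omega+(b_z-b)d_z)\sigma_z}\,e^{-itb\,\vec d\cdot\vec\sigma},\qquad 2b(d_x^2+d_y^2)+2b_zd_z^2=1 .
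\end{align}
In all other cases, theorem \ref{main} shows that the magnitude of the optimal control field varies in time for almost every gate.

\subsection{Spin Systems with Costs Depending on Locality}

Consider $N\ge2$ spins.
The \emph{weight} of a Pauli string is the number of sites on which it is not the identity.
Let $B$ act on the strings of weight $k$ by a number $b_k>0$.

\begin{proposition}
\label{weights}
$B$ is of D'Atri--Ziller type if and only if either $b_2=\dots=b_N$, or $b_k$ depends only on the parity of $k$.
\end{proposition}

\begin{proof}
Suppose that strings of weights $k$ and $l$ overlap on $o$ sites and differ on $d$ of these.
They commute if $d$ is even.
If $d$ is odd, their commutator is a nonzero multiple of a string of weight $k+l-2o+d$.
So commutation with a string of weight one preserves weight, and commutation with a string of odd weight preserves the parity of the weight.
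This proves that both families are of D'Atri--Ziller type.

Conversely, $\fk$ is spanned by the strings whose weights lie in $S=\{k:b_k\ne b\}$, and $S$ is not all of $\{1,\dots,N\}$.
If $k\in S$, then $(l,o,d)=(k,k,1)$ shows that $1\in S$.
If $S\subset\{1\}$ we are in the first family.
Otherwise $N\ge3$ and $S$ contains some $k\ge2$.
Then $3\in S$, by $(l,o,d)=(2,1,1)$ if $k=2$ and by $(k,k,3)$ if $k\ge3$.
The choices $(3,1,1)$ and $(3,3,1)$ now show that $S$ is closed under $k\mapsto k\pm2$ within $\{1,\dots,N\}$.
So $S$ is the set of odd weights.

For $X,Y\in\fk$ we have $[X,BY]=B[X,Y]=[BX,Y]$.
Every string of odd weight fails to commute with some string of weight one, so $b_k=b_1$ for all odd $k$.
\end{proof}

The penalty metric of Nielsen \emph{et al} \cite{NDGD} has $b_1=b_2\ne b_3=\dots=b_N$.
For every $N\ge3$ it lies in neither family.
Whatever the drift, its optimal controls therefore have no constant eigenvalue for almost every gate.
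In contrast, when the costs depend only on parity, eqn.(\ref{new}) applies to every drift built from strings of odd weight, such as local fields together with three spin cluster interactions.

\subsection{A Chain of Two Spins}

Let $N=2$ and $b_1\ne b_2$, so that $\fk=\su(2)\oplus\su(2)$ consists of the local terms.
Write $\hat D_{\rm loc}$ for the local part of $\hat D$.
A local drift is Killing, and the optimal trajectories are
\begin{align}
\hat U_t=e^{-it\hat H_0}\,e^{-it(b_1-b_2)\hat D_{\rm loc}}\,e^{-itb_2\hat D}.
\end{align}
A nonzero local drift does not commute with $\fk$.
By theorem \ref{main}(b), for almost every gate these three factors cannot be replaced by two.

Now take a nonzero Heisenberg drift $\hat H_0=\sum_jJ^j\sigma_j\otimes\sigma_j$, as in \cite{RS}.
Commutation with $\hat H_0$ takes terms of weight one to terms of weight two, and it does not annihilate them all.
So this drift is not Killing.
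The optimal controls are isospectral when $b_1=b_2$, but any difference between the two costs, however small, destroys this property for almost every gate.

\section{Further Constraints on $\hat H_c$}

\subsection{Forbidden Directions}

Suppose now that the control is confined to the unit ball of an inner product on a subspace $\cD\subset\fg$, and that $\cD$ generates $\fg$.
This is described by a positive \emph{semi}definite $B$ with image $\cD$.
The allowed controls are $\{BP:\la BP,P\ra\le1\}$, and $\ker B$ is the space of forbidden directions.
The components of the costate in $\ker B$ play the role of the Lagrange multipliers in \cite{CHKO,RS}.

\begin{definition}
A solution of eqn.(\ref{pmp}) along which $BP\ne0$ is a \emph{rigid extremal} if, for each $t$, there is $g_t\in G$ with $u(t)=\Ad_{g_t}u(0)$ and $P(t)=\Ad_{g_t}P(0)$.
\end{definition}

Thus the control and the multipliers are both constant in one moving frame.
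The frame is not assumed to be a symmetry of the constraint.

\begin{theorem}
\label{forb}
Let $B$ be positive semidefinite, with an image that generates $\fg$.
If $B$ is of D'Atri--Ziller type and $w$ is Killing, then the conclusions of theorem \ref{closed} hold, and every optimal trajectory comes from a rigid extremal.
Otherwise, the gates reached by rigid extremals form a set of Haar measure zero.
\end{theorem}

\begin{proof}
Let $B=b\,\Id+\Delta$ be of D'Atri--Ziller type.
We have $b\neq0$, since otherwise $\cD=\fk$ would not generate $\fg$.
So $\ker B\subset\fk\subset\fs_B$.
Suppose $K$ is orthogonal to $\cD+[\cD,\cD]$.
Then $K\in\ker B$ is Killing, so $[K,\cD]\subset\cD$. But also $[K,\cD]\perp\cD$.
Hence $K$ commutes with $\cD$, and $K=0$.
This shows that $\cD+[\cD,\cD]=\fg$.

For a distribution with this property, every sub-Riemannian length minimiser is a normal geodesic \cite[cor.12.14]{ABB}.
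That is, it solves $\dot V_t=(BP_t)V_t$ and $\dot P_t=[BP_t,P_t]$.
The sub-Riemannian distance is continuous, and it is attained because $G$ is compact.
So the proof of theorem \ref{closed} applies unchanged.
The costate is $P(t)=\Ad_{e^{tw}e^{t\Delta P}}P$, so the extremal is rigid.

Conversely, normalise the initial costates to lie on $\Sigma'=\{P:\la BP,P\ra=1\}$.
This is a connected analytic hypersurface, because $\dim\cD\ge2$.
Suppose that the gates reached by rigid extremals do not form a null set.
As in lemma \ref{null}, their initial costates do not form a null set in $\Sigma'$.
So any homogeneous polynomial that vanishes on these costates vanishes identically.

Along a rigid extremal, $\sqrt{\la BP,P\ra}=\la P,u\ra$ is constant.
Its derivative at $t=0$ is $\la BP,[w,P]\ra$. This polynomial therefore vanishes identically, and $w$ is Killing.
Put $B'=B+\Id$, which is positive definite.
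(The same shift is used for sub-Riemannian geodesic orbit spaces by An, Yan, Zhang and Zhang \cite{AYZZ}.)
Along a rigid extremal the curve $Y=u+P=B'P$ is isospectral, and
\[
\dot Y=[w,Y]+B'[Y,B'^{-1}Y].
\]
So the last term is an isospectral vector field.
By theorem \ref{rigid}, $B'$ is of D'Atri--Ziller type, and hence so is $B$.
\end{proof}

For the trace norm restricted to a proper subspace $\cD$, the operator $B$ is a multiple of the orthogonal projection onto $\cD$.
It is of D'Atri--Ziller type exactly when $\cD^\perp$ is a subalgebra.
So the solvable class of \cite{YdC}, called Type I in \cite{MC}, is the only one of this kind in which rigid extremals reach a set of gates of positive measure.

\subsection{The Role of the Lagrange Multipliers}

Theorem \ref{forb} would be false if we asked only that the control be isospectral.
In $\su(3)$, let $R=E_{12}+2E_{23}$, where the $E_{jk}$ are matrix units.
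Take no drift, and allow the controls $u=zR-\bar zR^\dagger$ with $|z|\le1$.

The commutator $[R,R^\dagger]=\diag(1,3,-4)$ acts on $E_{12}$ and $E_{23}$ with the distinct eigenvalues $-2$ and $7$.
So the complex Lie algebra generated by $R$ and $R^\dagger$ contains $E_{12}$, $E_{23}$ and their adjoints, and the allowed controls generate $\su(3)$.
Optimal controls have $|z|=1$, and conjugation by $\diag(e^{i\varphi},1,e^{-i\varphi})$ multiplies $z$ by $e^{i\varphi}$.
Hence every optimal control is isospectral.
However, $\cD+[\cD,\cD]$ has dimension three, so by the proof above $B$ is not of D'Atri--Ziller type.

\section{Conclusions and Further Work}

We have determined every inner product constraint and every drift for which the solution of \cite{RS,BM} keeps its character.
The optimal controls are isospectral exactly when the constraint is of D'Atri--Ziller type and the drift preserves it.
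The optimal trajectories are products of two exponentials exactly when the drift also commutes with the distinguished subalgebra.
Outside these classes, the corresponding property fails for almost every gate.
For a given device, the conditions can be checked by linear algebra, without solving any differential equation.
The same argument classifies the geodesic orbit metrics on all compact simple Lie groups.

Two extensions remain open.
The first is to Minkowski norms that do not come from an inner product, where the vector field in theorem \ref{rigid} is no longer polynomial.
The second concerns forbidden directions.
We do not know whether, in theorem \ref{forb}, rigidity can be replaced by the hypothesis that the optimal trajectories are products of two exponentials in the interaction picture.

\end{document}
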